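# The Complexity of Bounded Context Switching for Every Graph Monoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reachability under bounded context switching is known to be in NP for valence systems over any graph monoid. We determine its exact complexity for every graph. Ignoring self-loops, the problem is NL-complete for cliques, P-complete for all other chordal graphs, and NP-complete for graphs with an induced four-cycle. For all remaining graphs it is complete for a class between P and NP, and it can be solved in time $n^{O(\log k)}$, where $k$ bounds the context switches. Under the Exponential Time Hypothesis, this exponent is optimal, and the problem is neither in P nor NP-hard. The classification extends to all hereditary classes of graphs.

## 1 Introduction

Bounded context switching (BCS) makes the analysis of concurrent recursive programs decidable by limiting how often control passes between threads [16]. Meyer, Muskalla, and Zetzsche [13] carried the restriction over to valence systems. These are finite-state programs whose memory is described by a graph, and they cover stacks, counters, and combinations of the two.

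The main theorem of [13] places BCS reachability in NP, whatever the graph. That paper also shows that the problem is NL-complete for cliques, in P for transitive forests, and NP-complete in the presence of an induced cycle $C_4$. This leaves open all graphs that contain an induced path $P_4$ but no induced $C_4$. Its authors note that NP-hardness for $P_4$ would complete the picture.

Our contribution is to replace the NP bound by the exact complexity for each graph. The problem for $P_4$ turns out to be in P, as it is for every chordal graph. For every graph without an induced $C_4$, it can be solved in quasi-polynomial time. Conversely, an induced cycle of length at least five suffices to simulate nondeterministic polynomial-time machines with $O(\log^2 n)$ work space and a pushdown, and these machines capture the complexity exactly. The algorithm also answers a question of Lohrey and Zetzsche [11] about subset sum in graph groups.

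**Related Work.** The closest work is [13]. We reuse its saturation and its method of counting contexts in the control state. Shetty, Krishna, and Zetzsche [18] classify scope-bounded reachability, for single graphs and for graph classes. They list BCS reachability for $P_4$ as open, and we know of no later progress on it.

Our upper bounds draw on geometric group theory. Chordal graph groups split along cliques [4], which has been used for subgroup membership [9]. The absence of an induced $C_4$ is the usual condition for hyperbolicity of graph products [12]. The chains of Section 4 are a version of the chains and grids of hyperplanes in [7, 15], and the halving argument there is Gromov's [8]. Myasnikov, Nikolaev, and Ushakov [14] use logarithmic thinness to solve subset sum in hyperbolic groups. Our proofs are combinatorial, because graph monoids need not be groups.

The lower bound is modeled on the tiling of the hyperbolic plane by right-angled polygons. Kisfaludi-Bak [10] showed that this plane gives rise to problems of complexity $n^{\Theta(\log n)}$, using independent set in disk graphs. Pushdown machines with polylogarithmic work space also arise in the study of satisfiability on formulas of small tree-width [1].

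## 2 Valence Systems over Graph Monoids

**Graph Monoids.** Let $G=(V,I)$ be a finite undirected graph, possibly with self-loops. Each *symbol* $o\in V$ has two *operations*, $o^+$ and $o^-$. Let $\cong$ be the least congruence on words of operations such that $o^+o^-\cong\varepsilon$ for all $o$, and operations on $o_1$ commute with operations on $o_2$ whenever $o_1\mathrel I o_2$. The quotient is the *graph monoid* $\mathbb M_G$. A word $w$ is *neutral* if $w\cong\varepsilon$.

Two distinct symbols are *adjacent* if they are related by $I$, and *in conflict* otherwise. Terms such as clique, induced cycle, and induced matching refer to $G$ with its loops removed. A graph is *chordal* if it has no induced cycle of length at least four. We write $\omega$ for the largest size of a clique.

The monoid $\mathbb M_G$ is a graph product of copies of $\mathbb Z$ (looped symbols) and of the bicyclic monoid (unlooped symbols). We use Green's normal form theorem in its version for monoids [6, Theorem 1.1]. A sequence of non-identity elements of the factors is *reduced* if any two entries with the same symbol have a conflicting entry between them. Every element has a reduced expression, which is unique up to exchanging neighboring entries with adjacent symbols. Hence, for two products of $s$ powers of operations with exponents at most $L$, we can decide $\cong$ in polynomial time and space $O(s\log(sL|V|))$. We merge entries until both sequences are reduced, and then compare them up to exchanges.

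**Valence Systems.** A *valence system* is a finite transition system whose transitions are labeled by operations or by $\varepsilon$. In [13], runs must keep the memory right-invertible. This is automatic along a path with a neutral label, so we simply speak of paths.

**Matchings.** A *matching* of a word $w$ of length $\ell$ partitions its positions into pairs $(i,j)$ with $i<j$, called *arcs*, subject to two conditions.

- **(M1)** $w[i]\,w[j]$ is $o^+o^-$, or it is $o^-o^+$ with $o$ looped. We call $o$ the symbol of the arc.
- **(M2)** Crossing arcs have adjacent symbols.

The *gaps* of $w$ are $0,\dots,\ell$, where gap $x$ follows position $x$. We write $w(x,y]$ for the infix between gaps $x$ and $y$. Its *residue* $\mathrm{res}(x,y)$ is the subword of those letters whose partner lies outside the infix.

**Lemma 2.1.** *A word is neutral if and only if it has a matching. Given a matching, $w(x,y]\cong\mathrm{res}(x,y)$ for all $x\le y$.*

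Routine proofs, including this one, are in the appendix. By the lemma, a word over an induced subgraph is neutral there if and only if it is neutral over $G$. Lower bounds therefore pass from induced subgraphs to $G$.

## 3 Bounded Context Switching

A set of symbols is *dependent* if no two of them are adjacent, and a word is dependent if its set of symbols is. In [13], a word is cut greedily into maximal dependent pieces, its *contexts*, and $cs(w)$ is their number minus one. Infixes of dependent words are dependent, so $cs(w)\le k$ holds exactly if $w$ is a product of at most $k+1$ dependent words.

> **BCSREACH**$(G)$
>
> **Given:** A valence system $A$ over $G$, states $q_{\rm init},q_{\rm fin}$, and a bound $k$ in unary.
>
> **Decide:** Is there a path from $q_{\rm init}$ to $q_{\rm fin}$ with a neutral label $w$ such that $cs(w)\le k$?

We write $n$ for the input size and read $\log k$ as $\log(k+2)$ in asymptotic bounds.

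A *$\log^2$-machine* is a nondeterministic polynomial-time Turing machine with read-only input, a work tape of size $O(\log^2 n)$, and a pushdown. Let $\mathsf{L^2PD}$ be the class of problems that reduce in polynomial time to the language of such a machine. Clearly $\mathsf P\subseteq\mathsf{L^2PD}\subseteq\mathsf{NP}$.

**Theorem 3.1.** *For every graph $G$, the problem $\mathrm{BCSREACH}(G)$ is*

1. *NL-complete if $G$ is a clique;*
2. *P-complete if $G$ is chordal and not a clique;*
3. *$\mathsf{L^2PD}$-complete under polynomial-time reductions if $G$ is not chordal and has no induced $C_4$;*
4. *NP-complete if $G$ has an induced $C_4$.*

Cases 1 and 4 and the hardness in Case 2 are due to [13]. We prove the upper bound in Case 2 and all of Case 3.

The Exponential Time Hypothesis (ETH) says that 3SAT with $v$ variables cannot be solved in time $2^{o(v)}$.

**Theorem 3.2.** *In Case 3, $\mathrm{BCSREACH}(G)$ can be solved in time $n^{O(\log k)}$. Under ETH, it can be solved neither in time $n^{o(\log n)}$ nor in time $f(k)\,n^{o(\log k)}$ for any computable $f$.*

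The NP bound of [13] holds even if the graph is part of the input. For a class $\mathcal G$, let $\mathrm{BCSREACH}(\mathcal G)$ be this version with $G\in\mathcal G$. Call $\mathcal G$ *thin* if the cliques and induced matchings of its members have bounded size.

**Theorem 3.3.** *Let $\mathcal G$ be a non-empty class closed under induced subgraphs. If $\mathcal G$ is not thin, then $\mathrm{BCSREACH}(\mathcal G)$ is NP-complete. If $\mathcal G$ is thin, its complexity is given by the highest-numbered case of Theorem 3.1 that occurs in $\mathcal G$, and Theorem 3.2 applies in Case 3.*

The proof has three steps. Section 4 shows that a neutral word can be split recursively so that every piece has a short description in the monoid. Section 5 searches for such a splitting. Section 6 shows that a long induced cycle can hold $t$ numbers in random-access registers, at the price of a factor $2^{O(t)}$ in the number of context switches.

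## 4 Decomposition of Neutral Words

The *width* of a word is the greatest length of a subsequence in which every two consecutive letters are in conflict. Thus a word has width at most one exactly if its symbols form a clique.

**Lemma 4.1.** *A word $u$ of width $r$ is congruent to a product of at most $2\omega r$ powers of operations, with exponents at most $|u|$.*

A *parse tree* of a word of length $\ell\ge1$ is a binary tree whose nodes are pairs of gaps. The root is $(0,\ell)$, the leaves are the pairs $(x,x+1)$, and an inner node $(x,z)$ has children $(x,y)$ and $(y,z)$ for some $x<y<z$. Given a matching, the width of the tree is the greatest width of the residue of a node.

**Theorem 4.2.** *Let $w$ be a non-empty word with a matching.*

1. *If $G$ is chordal, then $w$ has a parse tree of width one.*
2. *If $G$ has no induced $C_4$ and $cs(w)\le k$, then $w$ has a parse tree of width at most $2\lceil\log_2(k+1)\rceil+7$.*

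**Chordal Graphs.** We use Dirac's theorem [3]: the vertices of a chordal graph that is not a clique can be partitioned into $X,S,Y$, where $S$ is a possibly empty clique, $X$ and $Y$ are non-empty, and no edge joins $X$ to $Y$.

*Proof of Theorem 4.2(1).* Call a pair of gaps *good* if the symbols of its residue form a clique. A *polygon* is a sequence $x_0<\dots<x_s$ in which $(x_0,x_s)$ and all $(x_{i-1},x_i)$ are good. The sequence of all gaps is a polygon, and parse trees correspond to its triangulations. By induction, it suffices to show that every polygon with $s\ge3$ has a good *diagonal*, that is, a good pair $(x_i,x_j)$ with $j-i\ge2$ and $(i,j)\ne(0,s)$.

The *sides* $1,\dots,s$ of the polygon are the intervals $(x_{i-1},x_i]$. Side $s+1$ consists of all other positions. Crossing depends only on the cyclic order, so we may think of this side as coming last. An arc is *essential* if its ends lie in different sides. The symbols of the essential arcs that meet any one side form a clique.

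Let $H$ be the graph induced by the symbols of all essential arcs. If $H$ is a clique, every diagonal is good. Otherwise, partition $H$ into $X,S,Y$. Color an essential arc red if its symbol is in $X$, and blue if it is in $Y$. A red and a blue arc neither cross nor meet the same side. Give each side the color of the colored arcs that meet it, if there are any. Ignoring uncolored sides, group the sides into maximal runs of equal color. There are at least two runs.

We claim that some run is not joined to another run by a colored arc. Suppose otherwise, and take a colored arc joining two runs with as few runs between them as possible. Between them lies a run of the other color. A colored arc leaving that run cannot cross the chosen arc, so it also ends strictly between the two runs. This contradicts minimality.

Take a run as in the claim, together with the uncolored sides within it. This interval contains at least two sides, since it contains both ends of an essential arc. It misses at least two sides, since there is an arc of the other color. Hence it is cut off by a diagonal. All symbols in the residue of this diagonal belong to $S$. ∎

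**Graphs without an Induced Four-Cycle.** We use the absence of $C_4$ in the following form.

> $(\ast)$ If $a,a'$ are in conflict and $b,b'$ are in conflict, then one of $a,a'$ is not adjacent to one of $b,b'$.

An arc $(i,j)$ *covers* gap $x$ if $i\le x<j$. A *chain* is a sequence of arcs in which each arc after the first lies inside its predecessor and is in conflict with it. Let $g(x,y)$ be the greatest length of a chain all of whose arcs cover both $x$ and $y$. Put $h(x)=g(x,x)$.

**Lemma 4.3.** *Let $G$ have no induced $C_4$, and let $x\le y\le z$ be gaps.*

- *(a) If $y=x+1$, then $|h(y)-h(x)|\le1$.*
- *(b) $g(x,z)\ge\min\{g(x,y),g(y,z)\}-1$.*
- *(c) If $w(x,y]$ is dependent, then $g(x,y)\ge\min_{x\le t\le y}h(t)$.*
- *(d) The width of $\mathrm{res}(x,y)$ is at most $h(x)+h(y)-2g(x,y)+6$.*

*Proof.* (a) Only the arc with an end at position $x+1$ covers one of the two gaps and not the other. In a chain covering that gap, it can only come last.

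(b) Let $e$ be the minimum. We may assume $e\ge2$. Take two chains of length $e$, the first covering $x,y$ and the second covering $y,z$. If arc number $e-1$ of either chain covers both $x$ and $z$, we are done. Otherwise, the last two arcs of the first chain miss $z$, and the last two arcs of the second miss $x$. Then each of the former crosses each of the latter, contradicting (M2) and $(\ast)$.

(c) Let $t$ be the last position in $(x,y]$ that is the right end of an arc covering $x$. If there is none, let $t=x$. Consider any arc covering gap $t$. If it began after $x$, it would cross the arc ending at $t$, which is impossible because both have a letter in the dependent infix. So it covers $x$. By the choice of $t$, it also covers $y$. Hence $g(x,y)\ge h(t)$.

(d) Take a subsequence of the residue whose consecutive letters are in conflict. In it, a left end cannot be directly followed by a right end, since their arcs would cross. So it consists of $\rho$ right ends followed by $\lambda$ left ends. The arcs of the right ends, in reverse order, form a chain $B$ that covers $x$ and ends within $(x,y]$. Let $C$ be a chain of length $g=g(x,y)$ covering $x$ and $y$.

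We show $h(x)\ge g+\rho-3$. This is clear if $g\le1$ or $\rho\le1$. Otherwise, $(\ast)$ gives an arc $a$ among the last two of $C$ and an arc $b$ among the first two of $B$ whose symbols are equal or in conflict. These arcs do not cross, both cover $x$, and $a$ ends later. So $b$ lies inside $a$. Follow $C$ up to $a$. Then continue along $B$, starting at $b$ if the symbols are in conflict and just after $b$ if they are equal. This chain covers $x$ and omits at most three arcs.

Symmetrically, $h(y)\ge g+\lambda-3$. Adding the two inequalities proves (d). ∎

*Proof of Theorem 4.2(2).* Every infix of $w$ is a product of at most $k+1$ dependent words. Apply (c) to these factors and combine them with (b) along a balanced binary tree. This gives
$$g(x,y)\ \ge\ \min_{x\le t\le y}h(t)-\lceil\log_2(k+1)\rceil .\tag{1}$$

Call a pair $x<y$ *high* if $h(t)\ge\max\{h(x),h(y)\}$ for all $x<t<y$. The pair $(0,\ell)$ is high, as $h(0)=h(\ell)=0$. If $(x,y)$ is high and $t$ minimizes $h$ strictly between $x$ and $y$, then $(x,t)$ and $(t,y)$ are high. So there is a parse tree consisting of high pairs.

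For a high pair, $h(y)\le h(x+1)\le h(x)+1$ by (a), and symmetrically $h(x)\le h(y)+1$. The minimum in (1) is $\min\{h(x),h(y)\}$. Now (d) gives the stated bound. ∎

## 5 Decision Procedure

We let $G$ range over a thin class, which includes the case of a fixed graph.

**Tracking Contexts.** Let $\mathcal D$ be the set of maximal dependent sets of symbols. A graph whose induced matchings have at most $c$ edges has $O(|V|^{2c})$ maximal sets of pairwise non-adjacent vertices [5]. These sets can be listed in time polynomial in their number and in $|V|$ [20]. So $\mathcal D$ is computable in polynomial time.

We build a system $B$ with one *layer* for each $D\in\mathcal D$ and $j\in[0,k]$. The layer is a copy of $A$, with states $(q,D,j)$, restricted to $\varepsilon$ and the operations on $D$. We add new states $\iota,\varphi$ and all $\varepsilon$-transitions of the forms
$$\iota\to(q_{\rm init},D,0),\qquad (q,D,j)\to(q,D',j+1),\qquad (q_{\rm fin},D,j)\to\varphi .$$
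The instance is positive exactly if $B$ has a neutral path from $\iota$ to $\varphi$.

Next we saturate each layer as in [13]. Whenever a path within the layer is labeled $o^+o^-$, or $o^-o^+$ with $o$ looped, we add an $\varepsilon$-transition with the same endpoints. Doing this exhaustively takes polynomial time and preserves the answer. Every path from $\iota$ to $\varphi$ still has at most $k$ context switches. Let $N$ be the number of states of $B$.

**Lemma 5.1.** *If $B$ has a neutral path from $\iota$ to $\varphi$, then it has one with at most $L=2N^2$ letters.*

*Proof.* Take such a path with the fewest letters, and fix a matching of its label. Arcs with ends in a common layer do not cross.

No arc has both ends in one layer. A shortest such arc would join consecutive letters, and by saturation we could remove them.

Assign to each arc the state before its left end and the state after its right end. Suppose that arcs $(i,j)$ and $(i',j')$ with $i<i'$ receive the same pair. Their left ends lie in one layer and their right ends in a later one. They do not cross, so $i<i'<j'<j$. An arc with an end in $(i,i')\cup(j',j)$ shares a layer with both and therefore crosses neither. Its other end thus lies in the same set.

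It follows that the positions $[i,i')\cup(j',j]$ form a union of arcs. Deleting them leaves a path whose label has a matching, contradicting minimality. So there are at most $N^2$ arcs. ∎

**Deriving Summaries.** Let $r$ be the width bound of Theorem 4.2. A *summary* is a product of at most $2\omega r$ powers of operations with exponents at most $L$. An *item* is a triple $(p,u,q)$ of two states of $B$ and a summary. Items are derived by two rules.

- **(I1)** Derive $(p,u,q)$ if $|u|\le1$ and $B$ has a path from $p$ to $q$ labeled $u$.
- **(I2)** From $(p,u,q)$ and $(q,u',q')$, derive $(p,u'',q')$ if $uu'\cong u''$.

**Lemma 5.2.** *The instance is positive if and only if $(\iota,\varepsilon,\varphi)$ is derivable. In that case, it has a derivation tree with at most $2L$ nodes.*

*Proof.* By induction, a derivable item $(p,u,q)$ is witnessed by a path from $p$ to $q$ with a label congruent to $u$.

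Conversely, take the path of Lemma 5.1. If its label is empty, (I1) applies. Otherwise, take the parse tree of Theorem 4.2. By Lemmas 2.1 and 4.1, the infix of each node is congruent to a summary. Choose $\varepsilon$ at the root and the letter itself at each leaf. Together with the states along the path, these summaries form a derivation. ∎

There are $n^{O(\omega r)}$ items, and each rule can be checked in polynomial time. Computing all derivable items therefore takes polynomial time for chordal graphs, and time $n^{O(\log k)}$ for graphs without an induced $C_4$.

Alternatively, a machine that is given $G$, $B$, and $k$ can guess the derivation from the root down. It keeps pending items on its pushdown and a constant number of items on its work tape, and it gives up after $2L$ rule applications. An item has $O(\omega r\log n)$ bits, so this is a $\log^2$-machine. This proves the new upper bounds in Theorems 3.1–3.3.

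**Subset Sum.** If all symbols are looped, $\mathbb M_G$ is the graph group of $G$. *Subset sum* asks, given words $g_1,\dots,g_s,g$, whether $g_1^{e_1}\cdots g_s^{e_s}\cong g$ for some $e_i\in\{0,1\}$. Its NP-hardness for $P_4$ was left open in [11].

**Corollary 5.3.** *Subset sum in the graph group of a fixed chordal graph that is not a clique is LogCFL-complete. For a fixed graph without an induced $C_4$, it can be solved in time $n^{O(\log n)}$.*

*Proof.* Let $B$ be an acyclic system for the words $g_1^{e_1}\cdots g_s^{e_s}g^{-1}$, and let $L=k=|B|$. No preprocessing is needed. In the chordal case, the machine above uses logarithmic work space, and such machines accept exactly LogCFL [19]. Hardness holds already for the free group of rank two [11]. ∎

## 6 Lower Bounds for Long Cycles

A graph in Case 3 contains an induced cycle $C_m$ with $m\ge5$. Throughout this section, $G$ is this cycle, with vertex set $\mathbb Z/m\mathbb Z$ and arbitrary loops. Constants may depend on $m$.

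A *register program* has an accumulator, $t\ge1$ registers, and a stack, all holding values in $[1,d]$. It is a sequence of instructions of three kinds, each with an explicitly given relation $R$. Below, $\alpha$ and $\alpha'$ are the old and new values of the accumulator.

- $\mathrm{op}(i,R)$ changes register $i$ from $z$ to $z'$, where $(\alpha,z,\alpha',z')\in R$.
- $\mathrm{push}(R)$ pushes a value $z$, where $(\alpha,z,\alpha')\in R$.
- $\mathrm{pop}(R)$ pops the top value $z$, where $(\alpha,z,\alpha')\in R$.

The push and pop instructions must be well-nested. The program is *feasible* if it has an execution that starts and ends with the value $1$ in the accumulator and in all registers.

**Theorem 6.1.** *From a register program with $\ell$ instructions, one can compute an instance of $\mathrm{BCSREACH}(G)$ with $k\le2^{O(t)}\ell$ that is positive exactly if the program is feasible. The time needed is polynomial in $d$, $\ell$, and $2^t$.*

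We store values as exponents of operations. The main difficulty is to ensure that each value read back equals the value that was written.

**Rigid Diagrams.** A *diagram* consists of finitely many chords of a circle, with distinct ends. Each chord carries a symbol, and crossing chords have adjacent symbols. The diagram is *rigid* if any two chords with the same symbol $o$ lie on opposite sides of some chord in conflict with $o$.

Cut the circle and list the ends clockwise. A *valuation* $z$ assigns a positive integer to each end. It defines a word $w_z$: for each chord with symbol $o$, replace its first end $e$ by $(o^+)^{z(e)}$ and its second end $e'$ by $(o^-)^{z(e')}$.

**Lemma 6.2.** *For a rigid diagram, $w_z$ is neutral if and only if $z$ agrees on the two ends of every chord.*

*Proof.* If the values agree, replacing each chord by that many nested arcs gives a matching.

Conversely, take a matching of $w_z$. No arc joins two letters of the same power. Call an arc *stray* if it joins powers that belong to different chords, and suppose there is a shortest stray arc. Its two chords are separated by a conflicting chord $c$, so exactly one of the two powers of $c$ lies inside the arc. By (M2), the letters of that power have their partners inside the arc as well. This gives a shorter stray arc, a contradiction. Hence the two powers of each chord are matched with each other and have equal length. ∎

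**Layouts.** We declare each chord *active* or *passive*, and we use the same name for a chord and its symbol. An active chord $p$ has an opening end $\langle p$ and a closing end $p\rangle$. Its *span* runs clockwise from the former to the latter, ends included. An end of a passive chord $v$ is written $|v$.

A *layout* is a rigid diagram, with at least two active chords, that has the following properties.

- **(L1)** The cyclic sequence of ends splits into *moves*. A move is a passive end or a *swap* $\langle p\ q\rangle$, which is the opening end of $p$ followed by the closing end of a chord $q$ that crosses $p$.
- **(L2)** No span contains both ends of a passive chord.
- **(L3)** Every *window*, meaning a stretch
$$\langle p\ a\rangle\ |v_1\cdots|v_r\ \langle b\ q\rangle$$
from one swap to the next, has one of two types.
  - *Type I:* $p$ and $q$ are the same chord, and the symbols $a,v_1,\dots,v_r,b$ alternate between the two neighbors of $p$.
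  - *Type II:* $r=0$, the chords $p$ and $q$ cross, and $a,p,q,b$ are four consecutive vertices of $C_m$, in either direction.

By (L1), all points between moves lie in the same number of spans. This number is the *height*. A *ring* is a layout of height one whose windows all have type I. In a ring, the span of each active chord is a window. The *initial ring* has one chord for each symbol and reads
$$\langle 1\ \,0\rangle\,\langle 2\ \,1\rangle\cdots\langle 0\ \ m{-}1\rangle .$$

We *cover* a window as follows. Put $v_0=a$ and $v_{r+1}=b$. For $0\le i\le r$, let $\pi_i$ be the path in $C_m$ from $v_i$ to $v_{i+1}$ that avoids $p$ and $q$. It has $m-3\ge2$ inner vertices in type I and $m-4\ge1$ in type II. The last inner vertex of $\pi_{i-1}$ equals the first inner vertex of $\pi_i$, since both are the neighbor of $v_i$ other than $p$.

List the inner vertices of $\pi_0,\dots,\pi_r$ in order, writing each such shared vertex once. Create a new active chord for each entry $f_1,\dots,f_s$ of the list. Replace the part $a\rangle\,|v_1\cdots|v_r\,\langle b$ of the window by
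$$\langle f_1\ a\rangle\,\langle f_2\ f_1\rangle\cdots\langle f_s\ f_{s-1}\rangle\,\langle b\ f_s\rangle .$$
Each $|v_i$ goes between the two swaps of the chord shared by $\pi_{i-1}$ and $\pi_i$. The old ends keep their order.

To *thicken* a layout is to cover all its windows simultaneously. To *grow* a ring at an active chord $p$ is to cover only the window of $p$ and then declare $p$ passive.

**Lemma 6.3.** *Thickening a layout yields a layout whose height is larger by one and which has at most $2m$ times as many ends. Growing a ring yields a ring.*

*Proof.* Put $f_0=a$ and $f_{s+1}=b$. Apart from its own ends, the span of a new chord $f_j$ contains one end of $f_{j-1}$, one end of $f_{j+1}$, and at most one passive end. Their symbols are adjacent to $f_j$, so we obtain a diagram. The new swaps satisfy (L1), and the new spans satisfy (L2). The span of $f_j$ is a window of type I. Indeed, if it has no passive end, then $f_{j-1}$ and $f_{j+1}$ are the two neighbors of $f_j$. If it contains $|v_i$, both are the neighbor other than $v_i$.

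*Thickening.* An old swap $\langle p\ a\rangle$ becomes $\langle p\ f'\rangle\langle f\ a\rangle$. Here $f'$ is the neighbor of $p$ other than $a$, and $f$ is the neighbor of $a$ other than $p$. This is a window of type II, and all windows are now accounted for. Between two swaps of a covered window, exactly one span has been added, so the height increases by one. Each old move accounts for at most $m-3$ new chords.

*Growing.* The window preceding that of $p$ used to end in $\langle p\ a\rangle$ and now ends in $|p\,\langle f_1\ a\rangle$. Since $f_1$ is the neighbor of $a$ other than $p$, it still has type I. The following window is symmetric. The ends of $p$ lie only in the spans of $a$ and $b$, which cross $p$, so (L2) holds. The height remains one.

*Rigidity.* Old chords stay separated. Let $f$ be a new chord with symbol $o$, created in a window named as in (L3). Let $f'$ be another chord with symbol $o$. The inner vertices of the $\pi_i$ are in conflict with both $p$ and $q$. So $p$ or $q$ separates $f$ from $f'$, unless $f'$ lies in both of their spans. (When growing, we mean the former span of $p$.)

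These two spans intersect in the stretch from $\langle p$ to $q\rangle$. Every end strictly inside this stretch either belongs to $f_1,\dots,f_s$ or has a symbol adjacent to $p$ or $q$. So we may assume that $f'$ is also among $f_1,\dots,f_s$, and by symmetry that it comes after $f$.

Let $\pi_{i-1}$ be the last path to which $f$ belongs. A path repeats no symbol, so $f'$ belongs only to later paths. The symbol $o$ is in conflict with $v_i$, since otherwise $f$ would be shared with $\pi_i$. The end $|v_i$ therefore lies between $f$ and $f'$. By (L2), the other end of its chord lies outside the span of $p$. That chord separates $f$ from $f'$. ∎

**Lemma 6.4.** *Let $W$ be a well-nested word with $\ell\ge1$ pairs of brackets, and let $t\ge1$. In time polynomial in $\ell$ and $2^t$, one can construct a layout of height $t$ with at most $2^{O(t)}\ell$ ends, a cut between two moves, and a set of marked passive chords whose ends, read from the cut, spell $W$.*

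*Proof.* A *slot* is an active chord of a ring whose span contains at most one passive end. Every newly created chord is a slot.

To *expand* a slot $p$, grow at $p$, which creates at least two chords. Then grow at the first of these, and then at the second. Before the last step, the span of the second contains a passive end of the first. That step therefore creates at least $2(m-3)-1\ge3$ chords. The first and third of them are slots with disjoint spans inside the former span of $p$. An expansion adds $O(m)$ ends, and it does not affect slots whose spans are disjoint from that of $p$.

To realize $W=(W_1)W_2$ in a slot, expand it and obtain slots $p_1,p_2$ in this order. Expand $p_1$ and mark it. Recursively realize $W_1$ in one of the slots inside $p_1$, and $W_2$ in $p_2$. The empty word needs no action.

Start with a slot of the initial ring. The result is a ring with $O(m\ell)$ ends. Thicken it $t-1$ times, and cut just before the first end of the starting slot. ∎

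**Simulating a Program.** The marked chords will hold the stack, and the active chords will hold the registers.

*Proof of Theorem 6.1.* Form $W$ by writing "(" for each push, ")" for each pop, and "()" for each op instruction. Apply Lemma 6.4. Call the $t$ active chords whose spans contain the cut *wrapping*.

Assign the *tracks* $1,\dots,t$ to the closing ends of the wrapping chords, and scan from left to right. In each swap, the opening end inherits the track of the closing end. The closing end of a non-wrapping chord inherits the track of its opening end.

Each track is thus a sequence of swaps, in which the opening end of one swap and the closing end of the next belong to the same chord. Its first closing end and its last opening end belong to wrapping chords. By (L2), every track has a swap between the two ends of each passive chord. For an instruction $\mathrm{op}(i,R)$, *designate* one swap on track $i$ between the ends of its marked chord. The designated swaps and the ends for push and pop instructions occur in program order.

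The valence system goes through the moves and outputs a word $w_z$, guessing values in $[1,d]$. It keeps the accumulator in its control state, with initial and final value $1$. The values are chosen as follows.

- At a swap designated for $\mathrm{op}(i,R)$, it picks $(\alpha,y,\alpha',y')\in R$, with $\alpha$ the current accumulator. The closing end gets $y$, the opening end gets $y'$, and the accumulator becomes $\alpha'$.
- At any other swap, both ends get the same guessed value.
- At the end for $\mathrm{push}(R)$ or $\mathrm{pop}(R)$, it picks $(\alpha,y,\alpha')\in R$, gives the end the value $y$, and updates the accumulator.
- All other passive ends get the value $1$.

In addition, it permits only the value $1$ at the ends of wrapping chords. Each move requires $d^{O(1)}$ states and transitions.

By Lemma 6.2, the output is neutral exactly if both ends of every chord receive the same value. For the marked chords, this says that each pop returns the value of its push. For the active chords, it says that track $i$ carries a value that starts and ends at $1$ and changes only as the instructions on register $i$ prescribe. Neutral paths therefore correspond to the executions that witness feasibility.

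Finally, each power is dependent, so we can take $k$ to be the number of ends. ∎

**From Machines to Programs.** A program has a fixed pattern of stack accesses, whereas a machine does not. The next lemma bridges this difference. Its proof is a standard balancing argument in the style of [17].

**Lemma 6.5.** *For each $j$, one can compute in time $2^{O(j)}$ a well-nested word from which every well-nested word with fewer than $2^j$ pairs arises by deleting pairs.*

*Proof of hardness in Theorem 3.1(3).* Let $M$ be a $\log^2$-machine that runs in time $T$, and fix an input of length $n$. We may assume that $M$ accepts with empty pushdown and blank work tape, and that its push and pop steps do not access the work tape.

Cut the work tape into $t=O(\log n)$ pieces of $\lceil\log n\rceil$ cells, and keep each piece in a register. The accumulator holds the state and the head positions. Then $d=n^{O(1)}$ suffices. The value $1$ encodes a blank piece and the initial accumulator.

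Let $R_i$ allow either doing nothing or performing one step of $M$ that leaves the pushdown alone and has the work head in piece $i$. Let $S$ consist of $T$ repetitions of $\mathrm{op}(1,R_1)\cdots\mathrm{op}(t,R_t)$. Then $S$ can perform any sequence of at most $T$ steps that leave the pushdown alone.

Take the word of Lemma 6.5 for the least $j$ with $2^j>T$. Replace each opening bracket by an instruction that either performs a push step of $M$, or pushes a dummy value and does nothing else. Replace each closing bracket by an instruction that performs a pop step of $M$ on the popped value, or does nothing else if that value is the dummy. Insert $S$ before, between, and after these instructions. A final instruction checks for the accepting state and resets the accumulator.

Every execution simulates a computation of $M$. By Lemma 6.5, every accepting computation can be simulated, with dummies at the deleted pairs. So the program is feasible exactly if $M$ accepts. Since $2^t=n^{O(1)}$, Theorem 6.1 gives a polynomial-time reduction. ∎

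*Proof of the lower bounds in Theorem 3.2.* Pad a 3SAT formula with $v$ variables and no repeated clauses to length $2^{\lceil\sqrt v\rceil}$, which is possible for large $v$. A $\log^2$-machine can then guess an assignment and check it. The reduction above produces an instance of size $2^{O(\sqrt v)}$. An $n^{o(\log n)}$ algorithm would thus solve 3SAT in time $2^{o(v)}$.

Under ETH, no algorithm decides whether a graph with $d$ vertices has a clique of size $t$ in time $f(t)\,d^{o(t)}$, for computable $f$ [2]. A program with $O(t^2)$ instructions solves this problem. It guesses one vertex per register, tests each pair using the accumulator, and resets all values. Theorem 6.1 yields an instance of size polynomial in $d$ and $2^t$, where we can take $k=2^{\Theta(t)}$. An $f(k)\,n^{o(\log k)}$ algorithm would contradict [2]. ∎

The remaining cases of Theorem 3.3 are in Appendix C.

## 7 Conclusion

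We have determined the complexity of BCS reachability for every graph monoid and every hereditary class of graphs. For a fixed graph, it depends only on whether the graph is a clique and on its induced cycles. Self-loops play no role. The completeness results are unconditional. ETH is needed only for the time lower bounds, and hence to separate Case 3 from P and from NP-completeness.

We have not determined the best dependence of the exponent on $k$ in the NP-complete case, nor the complexity when $k$ is given in binary.

## A Proofs for Sections 2 and 4

*Proof of Lemma 2.1.* By [13, Section 4], a neutral word can be reduced to $\varepsilon$ by two kinds of steps: exchanging neighboring letters with adjacent symbols, and deleting a factor of the form in (M1). Pair the letters that are deleted together. Letters with equal symbols keep their order, so (M1) holds. If two arcs cross, an end of one must be exchanged with an end of the other before the first of them is deleted. So (M2) holds.

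Now fix a matching, and take a shortest arc with both ends in $(x,y]$. Every letter inside it belongs to a crossing arc and thus commutes with its ends. We can therefore cancel the two ends, and the other arcs still form a matching. Repeating this gives $w(x,y]\cong\mathrm{res}(x,y)$. For the whole word, the residue is empty, so $w$ is neutral. ∎

*Proof of Lemma 4.1.* Define the *level* of a position as the greatest length of a subsequence that ends there and has consecutive letters in conflict. For positions $i<j$, the level of $j$ is larger than that of $i$ if their symbols are in conflict. It is at least as large if their symbols are equal.

Sorting the letters stably by level therefore exchanges only letters with adjacent symbols. The symbols of each of the $r$ levels form a clique. Within a level, group the letters by symbol. Each group is congruent to some $(o^-)^a(o^+)^b$ with $a,b\le|u|$. ∎

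## B Proofs for Section 6

*Proof of Lemma 6.5.* A *frame* is a well-nested word with one marked gap $\square$. We write $X[Y]$ for the result of placing $Y$ in the gap of $X$, and $X\preceq Y$ if $X$ arises from $Y$ by deleting pairs. The *size* of a word or frame is its number of pairs. Define
$$U_0=\square,\qquad E_j=U_j[\varepsilon],\qquad F_j=U_j[\,(E_j)E_j\,],\qquad U_{j+1}=U_j[\,F_j(U_j)F_j\,].$$
The size of $U_{j+1}$ is eight times that of $U_j$ plus three, so $U_j$ has size less than $8^j$. We show by induction that every frame of size less than $2^j$ is $\preceq U_j$. Then $E_j$ is the required word. The case $j=0$ is clear.

First, every unmarked word $X$ of size less than $2^{j+1}$ satisfies $X\preceq F_j$. If its size is less than $2^j$, then $X\preceq E_j\preceq F_j$. Otherwise, let $Y=(Y_1)Y_2$ be a shortest well-nested factor of size at least $2^j$, and write $X=C[Y]$. Each of $C,Y_1,Y_2$ has size less than $2^j$, so $X\preceq F_j$.

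Now let $X$ be a frame of size less than $2^{j+1}$. If its size is less than $2^j$, then $X\preceq U_j\preceq U_{j+1}$. Otherwise, let $Y$ be a shortest well-nested factor that contains the mark and has size at least $2^j$. Write $X=C[Y]$, where $C$ has size less than $2^j$. Then $Y=Y_1\square Y_3$ or $Y=Y_1(Y_2)Y_3$, where $Y_1,Y_3$ are unmarked well-nested words and, by minimality, $Y_2$ is a frame of size less than $2^j$. In both cases $Y\preceq F_j(U_j)F_j$. Hence $X\preceq U_{j+1}$. ∎

## C Proof of Theorem 3.3

Membership in NP holds for every class by [13].

Suppose that $\mathcal G$ is thin. The lower bounds follow from a single member of $\mathcal G$. The upper bounds in Cases 2 and 3 were proved in Section 5. In Case 1, the class has finitely many graphs up to isomorphism, so the NL bound for fixed graphs applies.

Suppose that $\mathcal G$ has unbounded cliques. By the pigeonhole principle and closure under induced subgraphs, it contains all fully looped cliques or all loop-free cliques. We reduce from exact cover, using one symbol per element. The system first executes $o^+$ for every element $o$. For each set in turn, it then either does nothing or executes $o^-$ for all members of the set. A path is neutral exactly if the chosen sets form an exact cover. We take $k$ to be the number of transitions.

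Finally, suppose that $\mathcal G$ has unbounded induced matchings. An edge has zero, one, or two looped ends. For one of these three kinds, $\mathcal G$ contains matchings of every size with all edges of that kind. Given a 3SAT formula, use one edge per variable, with the two literals as its ends. For each clause in turn, the system chooses one of its literals $o$ and executes $o^+o^-$. Every such path is neutral. Its label is dependent exactly if no two chosen literals are complementary. So the instance with $k=0$ is positive exactly if the formula is satisfiable. ∎
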